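# The entropy power inequality on the integers, and the exact error term in Tao's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $e^{2H(X+Y)}\ge e^{2H(X)}+e^{2H(Y)}-4\pi/e$ for all independent discrete $X,Y$ in a torsion-free abelian group. We also show that the optimal error in the inequality $H(X+Y)\ge\frac12(H(X)+H(Y))+\frac12\log2-o(1)$ is $(4+o(1))\exp(-\pi e^{2M-1})$, where $M$ is the larger of the two entropies. The previous bound was $O(1/M)$. The kernel in our proof can be read as a limit of Rényi thinning, viewed as discrete scaling by Harremoës, Johnson and Kontoyiannis.

## 1. Introduction

Logarithms are natural, $H$ is Shannon entropy, $h$ is differential entropy, and $N(X)=e^{2H(X)}$. The Shannon–Stam entropy power inequality says that $e^{2h}$ is superadditive on independent real random variables. The literal discrete analogue, $N(X+Y)\ge N(X)+N(Y)$, fails when $Y$ is constant. It is a long-standing problem to determine how much of it survives for arbitrary distributions on $\mathbb Z$; see [3, 4, 5].

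### Previous results

The full form of the inequality was known only for special families. Harremoës and Vignat [2] proved it for symmetric binomials. Madiman, Wang and Woo [3] proved $N(X+Y)\ge N(X)+N(Y)-1$ for uniform distributions on finite sets. Johnson and Yu [4] proved a thinned version for ultra log-concave variables. Haghighatshoar, Abbe and Telatar [5] obtained universal bounds that do not reach the Gaussian constant.

More is known about a weaker, linear form. Put
$$\delta(X,Y)=H(X+Y)-\tfrac12\big(H(X)+H(Y)\big)-\tfrac12\log2,\qquad M=\max\{H(X),H(Y)\}.$$

- Tao [6] proved $\delta\ge-o(1)$ as $M\to\infty$, for i.i.d. variables in a torsion-free group. His conjectured extension to more summands was recently proved in [10].
- Gavalakis [7] obtained the error $O(Me^{-M})$ for i.i.d. log-concave variables.
- Gavalakis, Goh and Kontoyiannis [8] conjectured that equal distributions are not needed.
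- Wang [9] proved that conjecture with error $O(1/M)$, the best general bound we know of. He asked for the optimal rate in $M$ and for the structure of near-extremizers.

### New results

Throughout, $X$ and $Y$ are independent, have finite entropy, and take values in a torsion-free abelian group.

**Theorem 1.** Let $T=N(X)+N(Y)$. Then $H(X+Y)\ge\frac12\log T-\frac{2\pi}{eT}$. In particular,
$$N(X+Y)\ \ge\ N(X)+N(Y)-\frac{4\pi}{e}.$$

Here $4\pi/e<4.63$, and no constant below $1$ is possible. Nothing is assumed about the shapes, supports, moments or relative sizes of $X$ and $Y$.

Let $g_{\mu,\sigma}(x)\propto e^{-(x-\mu)^2/2\sigma^2}$ be the discrete Gaussian on $\mathbb Z$, and let $\operatorname{hel}(p,p')^2=\sum(\sqrt p-\sqrt{p'})^2$. For integer-valued $X,Y$, let $\operatorname{dist}(X,Y)^2$ be the infimum of
$$\operatorname{hel}\Big(\mathrm{law}\,\tfrac{X-x_1}{d},\,g_{\mu_1,\sigma}\Big)^2+\operatorname{hel}\Big(\mathrm{law}\,\tfrac{Y-x_2}{d},\,g_{\mu_2,\sigma}\Big)^2$$
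over integers $x_1,x_2$ and $d\ge1$, and reals $\mu_1,\mu_2$ and $\sigma>0$.

**Theorem 2.** Let $\kappa(M)=\exp(-\pi e^{2M-1})$.

(a) As $M\to\infty$, the infimum of $\delta(X,Y)$ over pairs with $\max\{H(X),H(Y)\}=M$ is $-(4+o(1))\kappa(M)$. The same holds for the infimum over i.i.d. pairs.

(b) There are absolute constants $c>0$ and $M_0$ such that all integer-valued $X,Y$ with $M\ge M_0$ satisfy
$$\delta(X,Y)\ge c\operatorname{dist}(X,Y)^2-5\kappa(M).$$

Part (a) determines the optimal error in Tao's inequality and answers Wang's rate question for torsion-free groups. Part (b) answers his structure question on $\mathbb Z$. Stability is also studied in [11], for log-concave variables, and in the very recent preprint [12], with which we have not compared (b) in detail. We do not treat prime cyclic groups, and we do not determine the best constant in Theorem 1.

### Method

Harremoës, Johnson and Kontoyiannis [1] treat thinning as the discrete counterpart of scaling, and use it for Poisson approximation. It can also be seen as a counterpart of rotation. Thinning splits a Poisson process into two independent ones, which together trace a monotone lattice path. Along such a path, $x+y$ determines $(x,y)$. We take a Gaussian line, which can be read as the high-intensity limit of this path, and transport it to arbitrary $X,Y$ by quantile maps. The resulting kernel is estimated with the transport argument of Rioul [13].

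The proof of Theorem 2 has a parallel in [1]: in an orthogonal polynomial expansion, the first unmatched moment sets the rate of contraction. The overall scheme of compactness followed by local analysis is that of Bianchi and Egnell [16].

We use two published results.

**Fact A** (Melbourne, Nayar and Roberto [14, Theorem 1.1]). A real random variable $V$ with a log-concave density satisfies $\sqrt{\operatorname{Var}V}\le e^{h(V)-1}$.

**Fact B** (a special case of Shao and Xu [15, Theorem 1.1]). Let $A_1,A_2\subset\mathbb Z$ have size $n\to\infty$. Suppose that all but $o(n^2)$ pairs in $A_1\times A_2$ have their sum in a set of size $(2+o(1))n$. Then there are arithmetic progressions $Q_1,Q_2$ with the same common difference such that $|A_i\triangle Q_i|=o(n)$.

### Reduction to finite supports in $\mathbb Z$

Let $X_k,Y_k$ be $X,Y$ conditioned on finite sets increasing to their supports. Their laws and entropies converge to those of $X,Y$. Conditioning reduces entropy, so $H(X+Y)\ge(1-o(1))H(X_k+Y_k)$.

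Finite supports generate a group isomorphic to some $\mathbb Z^r$. A generic homomorphism $\mathbb Z^r\to\mathbb Z$ is injective on both supports and on their sumset. Hence it suffices to prove all the lower bounds for finitely supported integer variables. We write $p_1,p_2$ for their mass functions and $P$ for that of $S=X+Y$.

## 2. The thinning bound

Let $\varphi$ and $\gamma$ be the standard Gaussian density and measure. Fix $a,b>0$ with $a^2+b^2=1$.

Thin a unit-rate Poisson process, keeping each point with probability $a^2$. The counts $\Pi_1$ and $\Pi_2$ of kept and discarded points are independent Poisson processes. As $n\to\infty$,
$$\left(\frac{\Pi_1(n+t\sqrt n)-a^2n}{a\sqrt n},\ \frac{\Pi_2(n+t\sqrt n)-b^2n}{b\sqrt n}\right)\Longrightarrow(\xi+at,\ \eta+bt),$$
where $\xi,\eta$ are independent standard normals. We work directly with this limiting line.

Partition $\mathbb R$, up to endpoints, into open intervals $I_x$ that are arranged in increasing order of $x$ and satisfy $\gamma(I_x)=p_1(x)$. Define $J_y$ in the same way from $p_2$. We realize $X,Y$ through $\xi\in I_X$ and $\eta\in J_Y$.

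The line meets $I_x\times J_y$ exactly when $b\xi-a\eta\in bI_x-aJ_y$. This has probability
$$w(x,y)=\gamma(bI_x-aJ_y).$$

**Lemma 3.** Let $\Theta=P(S)w(X,Y)/\big(p_1(X)p_2(Y)\big)$. Then
$$H(S)=H(X)+H(Y)+\mathbb E\log w(X,Y)+\Delta_1,\qquad \Delta_1\ge\mathbb E[\Theta-1-\log\Theta]\ge0 .$$

*Proof.* Both coordinates increase along the line. So for each $s$ it meets at most one rectangle $I_x\times J_y$ with $x+y=s$. Hence $\sum_{x+y=s}w(x,y)\le1$, and therefore $\mathbb E\Theta\le1$. The identity holds with $\Delta_1=-\mathbb E\log\Theta$. ∎

## 3. Proof of Theorem 1

For $u,v>0$ define
$$F(u,v)=\max_{0\le\rho\le1}\Big\{\tfrac12\log(u^2+v^2+2\rho uv)-\rho uv/e^2\Big\}.$$

**Lemma 4.** $F$ is convex in $\log u$ for fixed $v$, and convex in $\log v$ for fixed $u$.

*Proof.* The maximum occurs when $u^2+v^2+2\rho uv$ is as close to $e^2$ as possible. This gives three cases.

| Region | $F$ | $u\,\partial_uF$ |
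|---|---|---|
| $u+v\le e$ | $\log(u+v)-uv/e^2$ | $u/(u+v)-uv/e^2$ |
| $u^2+v^2\le e^2\le(u+v)^2$ | $\frac12+(u^2+v^2)/(2e^2)$ | $u^2/e^2$ |
| $e^2\le u^2+v^2$ | $\frac12\log(u^2+v^2)$ | $u^2/(u^2+v^2)$ |

The last column is continuous across the boundaries and nondecreasing in $u$ in each region. Finally, $F$ is symmetric. ∎

For an interval $I$, let $\xi_I$ have the law $\gamma(\cdot\mid I)$, and put $\ell_I=e^{h(\xi_I)}$. Let $\eta_J$ have the law $\gamma(\cdot\mid J)$, independently of $\xi_I$.

**Lemma 5.** For all nonempty open intervals $I,J$,
$$\log\gamma(bI-aJ)\ge F(b\ell_I,a\ell_J)-\tfrac12\log2\pi-\tfrac12\mathbb E(b\xi_I-a\eta_J)^2 .$$

*Proof.* Put $u=b\ell_I$ and $v=a\ell_J$. Fix $\rho\in[0,1]$ and set $r^2=u^2+v^2+2\rho uv$. Let $Z_1,Z_2$ be jointly Gaussian standard normals with correlation $\rho$. Let $f_1,f_2$ be the smooth increasing maps with $f_1(Z_1)\sim b\xi_I$ and $f_2(Z_2)\sim-a\eta_J$. By change of variables,
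$$\mathbb E\log f_1'(Z_1)=\log\frac u{\sqrt{2\pi e}},\qquad \mathbb E\log f_2'(Z_2)=\log\frac v{\sqrt{2\pi e}}.$$

The variable $Z=(uZ_1+vZ_2)/r$ is standard normal. Write $Z_i=c_iZ+Z_i^\perp$, where $c_1=(u+\rho v)/r$, $c_2=(v+\rho u)/r$, and $Z^\perp=(Z_1^\perp,Z_2^\perp)$ is independent of $Z$. Note that $c_1u+c_2v=r$.

Given $Z^\perp$, the variable $W=f_1(Z_1)+f_2(Z_2)$ is an increasing function of $Z$ with values in $bI-aJ$. Its derivative is $W'=c_1f_1'(Z_1)+c_2f_2'(Z_2)$. Therefore
$$\gamma(bI-aJ)\ge\mathbb E\big[\varphi(W)W'/\varphi(Z)\big].$$
Apply Jensen's inequality, first to the logarithm and then to the convex function $(s,t)\mapsto\log(c_1e^s+c_2e^t)$:
$$\log\gamma(bI-aJ)\ge\mathbb E\log W'+\tfrac12-\tfrac12\mathbb EW^2\ge\log r-\tfrac12\log2\pi-\tfrac12\mathbb EW^2 .$$

Now $\mathbb EW^2=\mathbb E(b\xi_I-a\eta_J)^2+2\operatorname{Cov}(f_1(Z_1),f_2(Z_2))$. By the Hermite expansion, the covariance is at most $\rho$ times the product of the standard deviations. Truncated Gaussians are log-concave, so Fact A bounds the covariance by $\rho uv/e^2$. Maximizing over $\rho$ finishes the proof. ∎

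Since $\mathbb E\log\ell_{I_X}=h(\xi\mid X)=h(\xi)-H(X)$, the geometric means of $b\ell_{I_X}$ and $a\ell_{J_Y}$ are
$$\bar u=b\sqrt{2\pi e}\,e^{-H(X)},\qquad\bar v=a\sqrt{2\pi e}\,e^{-H(Y)}.$$
By independence, Lemma 4 and two applications of Jensen's inequality,
$$\Delta_2:=\mathbb EF(b\ell_{I_X},a\ell_{J_Y})-F(\bar u,\bar v)\ge0 .$$

Average Lemma 5 over $(I_X,J_Y)$. Its last expectation averages to $\mathbb E(b\xi-a\eta)^2=1$. Insert the result in Lemma 3 and use $F(\bar u,\bar v)\ge\log(\bar u+\bar v)-\bar u\bar v/e^2$. We obtain
$$H(S)\ge\log\big(ae^{H(X)}+be^{H(Y)}\big)-\frac{2\pi}e\,ab\,e^{-H(X)-H(Y)}+\Delta_1+\Delta_2. \tag{1}$$

The choice $a=e^{H(X)}/\sqrt T$, $b=e^{H(Y)}/\sqrt T$ gives the first assertion of Theorem 1. The second follows from $Te^{-4\pi/(eT)}\ge T-4\pi/e$. ∎

**Corollary 6.** For independent $X_1,\dots,X_n$,
$$N\Big(\sum X_i\Big)\ge\sum N(X_i)-4\pi(n-1)/e .$$
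For independent $X,Y$ on $\{0,1,\dots\}$ and independent thinnings $T_\alpha X$, $T_\beta Y$ with $\alpha,\beta\in(0,1]$,
$$N(T_\alpha X+T_\beta Y)\ge\alpha^2N(X)+\beta^2N(Y)-4\pi/e .$$

*Proof.* The first claim follows by induction. For the second, let $p_\alpha$ be the law of $T_\alpha X$. Since $\sum_x\binom xk\alpha^k(1-\alpha)^{x-k}=1/\alpha$, we have $\mathbb E[\alpha p_\alpha(T_\alpha X)/p_1(X)]\le1$. Jensen's inequality gives $H(T_\alpha X)\ge H(X)+\log\alpha$. Now apply Theorem 1; the claim is trivial if a thinned entropy is infinite. ∎

## 4. Near-extremizers are close to discrete Gaussians

From now on we consider sequences of finitely supported pairs and suppress the index. All limits are along the sequence, and inequalities are asserted for large indices.

**Proposition 7.** Suppose $M\to\infty$ and $\limsup\delta(X,Y)\le0$. Put $\sigma=e^M/\sqrt{2\pi e}$. Then there are integers $x_1,x_2$ and $d\ge1$ such that the laws of $(X-x_1)/d$ and $(Y-x_2)/d$ are within $o(1)$ of $g_{0,\sigma}$ in total variation, and hence in Hellinger distance.

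*Proof.* Theorem 1 gives $\delta\ge\frac12\log\cosh(H(X)-H(Y))-o(1)$, so $H(X)-H(Y)\to0$. Take $a=b=1/\sqrt2$. Then $\bar u,\bar v\sim1/(\sqrt2\sigma)$, and (1) forces $\Delta_1,\Delta_2\to0$.

*The cells have nearly equal lengths.* Put
$$\psi(t)=F(\bar ue^t,\bar v)-F(\bar u,\bar v)-t\,\bar u\,\partial_uF(\bar u,\bar v).$$
This function is convex and nonnegative, vanishes at $0$, and converges locally uniformly to $\log\cosh(t/2)$. Jensen's inequality in the second variable gives $\Delta_2\ge\mathbb E\psi(\log(b\ell_{I_X}/\bar u))$. Hence $\sigma\ell_{I_X}\to1$ in probability.

The density of $\xi_I$ is at most $1/(\sqrt{2\pi}\gamma(I))$, so $\ell_I\ge\sqrt{2\pi}\gamma(I)$. Thus $\gamma(I_X)\to0$ in probability. Since $\xi\in I_X$, also $|I_X|\to0$ in probability. So $\varphi$ is asymptotically constant on $I_X$, and
$$\sigma|I_X|\to1,\qquad\sigma p_1(X)/\varphi(\xi)\to1\qquad\text{in probability.}$$

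The same holds for $Y$. Consequently $\sigma w(X,Y)/\varphi\big((\xi-\eta)/\sqrt2\big)\to\sqrt2$ in probability. Since $\Delta_1\to0$, we also have $\Theta\to1$ in probability. With $Z=(\xi+\eta)/\sqrt2$, these limits give
$$\sqrt2\,\sigma P(S)\to\varphi(Z)\quad\text{in probability.}\tag{2}$$

*The supports are nearly progressions.* Fix $R>0$ and let $\theta\to0$ sufficiently slowly. Put
$$A_1=\{x:\ I_x\subset[-R,R],\ \big|\sigma|I_x|-1\big|\le\theta\},$$
and define $A_2$ from the $J_y$ in the same way. In each case the cells cover all but $o(1)$ of the length of $[-R,R]$. So $|A_i|=(2R+o(1))\sigma$, and after deleting $o(\sigma)$ elements we may assume $|A_1|=|A_2|$.

Let $B=\{s:\sqrt2\sigma P(s)\ge\varphi(\sqrt2R)-\theta\}$. Each pair in $A_1\times A_2$ has probability at least $c_R\sigma^{-2}$ and forces $|Z|\le\sqrt2R$. By (2), all but $o(\sigma^2)$ of these pairs have their sum in $B$. By (2) and bounded convergence,
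$$|B|=\mathbb E\frac{1_B(S)}{P(S)}=\sqrt2\sigma\left(\mathbb E\frac{1\{|Z|\le\sqrt2R\}}{\varphi(Z)}+o(1)\right)=(4R+o(1))\sigma .$$

Fact B now gives progressions $Q_i$ with a common difference $d$ and $|A_i\triangle Q_i|=o(\sigma)$. Let $x_i$ be a middle element of $Q_i$.

The cell of the $k$-th element of $A_i$ lies at $-R+k/\sigma+o(1)$, uniformly in $k$. Hence the cell of $x_i+jd\in A_i\cap Q_i$ lies at $j/\sigma+o(1)$, and $p_i(x_i+jd)=(1+o(1))\varphi(j/\sigma)/\sigma$. Therefore
$$\sum_j\min\{p_i(x_i+jd),\,g_{0,\sigma}(j)\}\ge\gamma([-R,R])-o(1).$$
Letting $R\to\infty$ slowly completes the proof. ∎

## 5. Analysis near a discrete Gaussian

**Proposition 8.** Let $X_1,X_2$ be independent real random variables with finitely supported laws $p_1,p_2$. Suppose $\operatorname{hel}(p_i,g_{0,\sigma_0})\to0$, where $\sigma_0\to\infty$. Put
$$\varepsilon^2=\inf_{\mu_1,\mu_2,\sigma}\ \sum_i\operatorname{hel}(p_i,g_{\mu_i,\sigma})^2 .$$
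Then $\delta(X_1,X_2)\ge\varepsilon^2/48-(4+o(1))\kappa(M)$.

The proof occupies this section. The letter $C$ denotes absolute constants, and $D(\cdot\|\cdot)$ is relative entropy. We use these standard facts:

- $\operatorname{hel}^2\le D$ and $\operatorname{hel}(p,p')^2\le\|p-p'\|_1\le2\operatorname{hel}(p,p')$;
- $\sqrt{p(E)}\le\sqrt{p'(E)}+\operatorname{hel}(p,p')$ for every set $E$;
- $\operatorname{hel}^2$ is subadditive under convolution.

### Step 0. The nearest Gaussians

Suppose $(\mu_1,\mu_2,\sigma)$ does at least as well as $(0,0,\sigma_0)$. Then $\operatorname{hel}(g_{\mu_i,\sigma},g_{0,\sigma_0})\to0$, which forces $\sigma/\sigma_0\to1$ and $\mu_i/\sigma_0\to0$. So the infimum is attained, with $\sigma\to\infty$ and $\varepsilon\to0$. Also $\varepsilon>0$, because the $p_i$ have finite support. Fix a minimizer and write
$$g_i=g_{\mu_i,\sigma},\qquad\Gamma=g_1*g_2,\qquad q=e^{-2\pi^2\sigma^2},\qquad L=\log(1/\varepsilon^2),$$
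$$z_i(x)=\frac{x-\mu_i}\sigma,\qquad\zeta(s)=\frac{s-\mu_1-\mu_2}\sigma .$$

Poisson summation gives, for $x,s\in\mathbb Z$,
$$g_i(x)=\frac{\varphi(z_i)}{\sigma\vartheta_i},\qquad\Gamma(s)=\frac{e^{-\zeta^2/4}}{2\sqrt\pi\sigma}\cdot\frac{\tau(s)}{\vartheta_1\vartheta_2},\tag{3}$$
where
$$\vartheta_i=1+2\sum_{k\ge1}q^{k^2}\cos2\pi k\mu_i,\qquad\tau(s)=1+2\sum_{k\ge1}q^{k^2/2}\cos\pi k(s+\mu_1-\mu_2).$$
It also gives, under $g_i$,
$$\mathbb Ez_i=O(\sigma q),\qquad\mathbb Ez_i^2=1+O(\sigma^2q),\qquad\mathbb E(-1)^x=2q^{1/4}\cos\pi\mu_i+O(q),\tag{4}$$
and $\mathbb Ee^{\lambda z_i}\le2e^{\lambda^2/2}$ for all real $\lambda$. Hence $g_i(|z_i|>t)\le Ce^{-t^2/2}$ and $\Gamma(|\zeta|>t)\le Ce^{-t^2/4}$.

Inner products and unmarked norms of functions indexed by $i$ are taken in $L^2(g_i)$. On $\mathbb Z$ put $f_i=\sqrt{p_i/g_i}-1$. Then $\|f_i\|\le\varepsilon$ and $\langle f_i,1\rangle=-\frac12\operatorname{hel}(p_i,g_i)^2$. Stationarity in $\mu_1,\mu_2,\sigma$ says that $\langle f_i,z_i-\mathbb E_{g_i}z_i\rangle=0$ and $\sum_i\langle f_i,z_i^2-\mathbb E_{g_i}z_i^2\rangle=0$. Thus
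$$\langle f_i,1\rangle,\qquad\langle f_i,z_i\rangle,\qquad\sum_i\langle f_i,z_i^2\rangle\qquad\text{are all }O(\varepsilon^2).\tag{5}$$

### Step 1. Removing the tails

Let $W_i=\{x\in\mathbb Z:z_i^2\le3.5L\}$ and $m_i=p_i(W_i^c)$. Then $g_i(W_i^c)\le C\varepsilon^{3.5}$, so $m_i\le2\varepsilon^2$.

Let $\tilde p_i=p_i(\cdot\mid W_i)$, and let $\tilde\delta$ be the value of $\delta$ for the laws $\tilde p_1,\tilde p_2$. Put $B_i=1\{X_i\notin W_i\}$ and $H_i^j=H(X_i\mid B_i=j)$. Define
$$K=m_1|H_1^1-H_2^0|+m_2|H_2^1-H_1^0|,$$
omitting terms with $m_i=0$. Finally let $\theta=\mathbb P(B_1+B_2>0)=(1-o(1))(m_1+m_2)$. We claim that
$$\delta\ge(1-\theta)\tilde\delta+K/3+m_1+m_2-\varepsilon^{2.8}.\tag{6}$$

We may assume $\theta>0$. Let $S=X_1+X_2$, with law $P$, and let $E=\mathbb R\setminus\{s\in\mathbb Z:\zeta^2\le3.3L\}$. Then
$$P(E)\le\big(\sqrt{\Gamma(E)}+\varepsilon\big)^2\le Ce^{-0.825L}.$$
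If $X_1\notin W_1$ and $X_2$ is an integer with $|z_2|\le0.05\sqrt L$, then $S\in E$. The same holds with the indices exchanged. So $\mathbb P(S\in E\mid B_1+B_2>0)\to1$. Data processing gives
$$I(S;B_1,B_2)\ge\theta\,D\big(\mathrm{law}(S\mid B_1+B_2>0)\,\big\|\,P\big)\ge0.8\,\theta L .$$

Write $H(S)=H(S\mid B_1,B_2)+I(S;B_1,B_2)$. For $(j,k)\ne(0,0)$ use
$$H(S\mid B_1=j,B_2=k)\ge\max\{H_1^j,H_2^k\}=\tfrac12(H_1^j+H_2^k)+\tfrac12|H_1^j-H_2^k| .$$
Since $H(X_i)=H(X_i\mid B_i)+H(B_i)$, we obtain
$$\delta\ge(1-\theta)\tilde\delta+K/3+\theta\big(0.8L-\tfrac12\log2\big)-\tfrac12\big(H(B_1)+H(B_2)\big).$$
Finally, $H(B_i)\le m_i\log(e/m_i)\le1.4Lm_i+e^{-1.4L}$. This proves (6).

### Step 2. Small and large parts of the perturbation

Let $\Phi(t)=(1+t)\log(1+t)-t$ and $t_i=\tilde p_i/g_i-1$. Put
$$\mathcal D=\sum_iD(\tilde p_i\|g_i)=\sum_i\mathbb E_{g_i}\Phi(t_i).$$
Since $\operatorname{hel}(p_i,\tilde p_i)^2\le2m_i$,
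$$\operatorname{hel}(\tilde p_i,g_i)\le3\varepsilon,\qquad\varepsilon^2\le2\mathcal D+4(m_1+m_2).\tag{7}$$

Let $G_i=\{|t_i|\le1/L\}$, a subset of $W_i$. Write
$$\tilde p_i=g_i(1+u_i)+r_i,\qquad u_i=t_i1_{G_i}.$$
Put $\tilde f_i=\sqrt{1+t_i}-1$, so that $\|\tilde f_i\|\le3\varepsilon$. Off $G_i$ we have $|\tilde f_i|\ge1/(3L)$ and $|t_i|\le7L\tilde f_i^2$. Therefore
$$\|u_i\|\le C\varepsilon,\qquad\|r_i\|_1\le CL\varepsilon^2,\qquad g_i(G_i^c)\le CL^2\varepsilon^2=o(1).\tag{8}$$

On $G_i$ we have $u_i=2\tilde f_i+O(|\tilde f_i|/L)$ and $\tilde f_i=f_i+O(m_i)$. For $j\le2$, Cauchy–Schwarz gives $|\langle f_i1_{G_i^c},z_i^j\rangle|\le\varepsilon\|z_i^j1_{G_i^c}\|=o(\varepsilon)$. Hence $\langle u_i,z_i^j\rangle=2\langle f_i,z_i^j\rangle+o(\varepsilon)$. By (5),
$$\langle u_i,1\rangle,\qquad\langle u_i,z_i\rangle,\qquad\sum_i\langle u_i,z_i^2\rangle\qquad\text{are all }o(\varepsilon).\tag{9}$$

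Also $\Phi(u_i)=(\frac12+o(1))u_i^2$ uniformly, so
$$\|u_1\|^2+\|u_2\|^2\le2\mathcal D+o(\varepsilon^2).\tag{10}$$

### Step 3. Contraction of the small part

Let $A_i:L^2(g_i)\to L^2(\Gamma)$ be conditional expectation given the sum, under $g_1\otimes g_2$.

Embed $L^2(g_i)$ isometrically in $L^2(\mathbb R)$ by sending $u$ to the step function equal to $\sqrt{\sigma g_i(x)}\,u(x)$ on $[z_i(x),z_i(x)+1/\sigma)$. Embed $L^2(\Gamma)$ in the same way, using $\zeta$. Then $A_i$ has the step kernel $\sigma\sqrt{g_i(x)}\,g_{3-i}(s-x)/\sqrt{\Gamma(s)}$.

By (3), this kernel converges pointwise to
$$\frac{\sqrt{\varphi(z)}\,\varphi(\zeta-z)}{\sqrt{(\varphi*\varphi)(\zeta)}}=\text{const}\cdot\exp\big(-\tfrac34z^2+z\zeta-\tfrac38\zeta^2\big).$$
The exponent is negative definite, so (3) also supplies a Gaussian majorant. The convergence therefore holds in Hilbert–Schmidt norm.

The limit operator is conditional expectation given the sum of two independent standard normals. It sends the $j$-th normalized Hermite polynomial to $2^{-j/2}$ times the $j$-th normalized Hermite polynomial of the standardized sum.

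By (9), the sum of the embedded copies of $u_1$ and $u_2$ has components $o(\varepsilon)$ in degrees $0,1,2$. With (10), this gives
$$\|A_1u_1+A_2u_2\|_{L^2(\Gamma)}^2\le\tfrac18(\|u_1\|+\|u_2\|)^2+o(\varepsilon^2)\le\tfrac12\mathcal D+o(\varepsilon^2).$$

Define $v$ by $[g_1(1+u_1)]*[g_2(1+u_2)]=\Gamma(1+v)$. Then $v$ is $A_1u_1+A_2u_2$ plus the conditional expectation of $u_1\otimes u_2$. The latter has norm $O(\varepsilon^2)$. Hence
$$|v|\le3/L,\qquad\|v\|^2_{L^2(\Gamma)}\le\tfrac12\mathcal D+o(\varepsilon^2).\tag{11}$$

### Step 4. The large part is negligible after convolution

Write $\tilde P=\tilde p_1*\tilde p_2=\Gamma(1+v)+R$. For $t\ge0$ let $\Psi(t)=t\log(1+t)$. This function is increasing and convex, and $\Psi(2t)\le4\Psi(t)$. Moreover $\Phi(t)$ and $\Psi(|t|)$ are comparable on $[-1,\infty)$.

For $|v|\le0.01$ and $v+t\ge-1$,
$$\Phi(v+t)\le0.6v^2+C\Psi(|t|).\tag{12}$$
Indeed, if $|t|\le0.01$, use $\Phi(v+t)\le0.55(v+t)^2$. Otherwise use $|v+t|\le2|t|$.

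For a nonnegative function $\nu$ on $\mathbb Z$ put $\mathcal J(\nu)=\sum_s\Gamma\,\Psi(\nu/\Gamma)$. Split $|r_i|=r_i'+r_i''$, where $r_i'=|r_i|1_{W_i}$ and $r_i''=g_i1_{W_i^c}$. Then
$$|R|\le3\big(|r_1|*g_2+g_1*|r_2|\big)+r_1'*r_2' .$$
Up to exchanging the indices, there are three terms to estimate.

(i) Since $r_1''*g_2\le\Gamma$, we have $\mathcal J(r_1''*g_2)\le\|r_1''\|_1=o(\varepsilon^2)$.

(ii) We have $r_1'*g_2\le CL\varepsilon^2/\sigma$ and $\Gamma\ge e^{-\zeta^2/4}/(4\sigma)$. For $x\in W_1$ and $y\in\mathbb Z$,
$$\tfrac14\big(z_1(x)+z_2(y)\big)^2\le\tfrac14(1.1z_1^2+11z_2^2)\le0.97L+2.75z_2^2 .$$
Using $\varepsilon^2=e^{-L}$ and $\log(1+t)\le10t^{1/10}$, we get
$$\mathcal J(r_1'*g_2)\le C\|r_1'\|_1\,(Le^{-0.03L})^{1/10}\,\mathbb E_{g_2}e^{0.275z_2^2}=o(\varepsilon^2).$$

(iii) On the support of $r_1'*r_2'$ we have $\Gamma\ge\Gamma_*:=e^{-3.5L}/(4\sigma)$. The function $y\mapsto y\log(1+y/\Gamma_*)$ is convex and vanishes at $0$, and $\|r_2'\|_1\le1$. Jensen's inequality and $g_1/\Gamma_*\le4e^{3.5L}$ give
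$$\mathcal J(r_1'*r_2')\le\|r_2'\|_1\sum_xr_1'\log\Big(1+\frac{r_1'}{\Gamma_*}\Big)\le\|r_2'\|_1\sum_xr_1'\Big(\log\Big(1+\frac{r_1'}{g_1}\Big)+CL\Big).$$
This is at most $C\|r_2'\|_1(\mathcal D+L\|r_1'\|_1)$, which is $o(\mathcal D+\varepsilon^2)$ by (8).

Thus $\mathcal J(|R|)=o(\mathcal D+\varepsilon^2)$. By (11) and (12),
$$D(\tilde P\|\Gamma)=\sum_s\Gamma\,\Phi(v+R/\Gamma)\le0.3\,\mathcal D+o(\mathcal D+\varepsilon^2).\tag{13}$$

### Step 5. The lattice correction

In this step, expectations are under $\tilde p_1\otimes\tilde p_2$, and $S$ is the sum of the two coordinates. Write each entropy as a cross-entropy minus a relative entropy and use (3). This gives the exact identity
$$\tilde\delta=\tfrac12\mathcal D-D(\tilde P\|\Gamma)+\tfrac12\,\mathbb Ez_1\,\mathbb Ez_2+\tfrac12\log(\vartheta_1\vartheta_2)-\mathbb E\log\tau(S).\tag{14}$$

By (8) and the Gaussian tail bound, $\sum|r_iz_i|\le CL^{3/2}\varepsilon^2$. Together with (4) and (9), this gives $\mathbb Ez_i=O(\sigma q)+o(\varepsilon)$. So the product of the means is $o(\varepsilon^2+q)$.

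Put $c_\pm=\cos\pi(\mu_1\pm\mu_2)$. Then
$$\tfrac12\log(\vartheta_1\vartheta_2)=2c_+c_-q+O(q^2),$$
$$\log\tau(s)=2(-1)^sc_-\sqrt q-2c_-^2q+O(q^{3/2}).$$
By (4) and (7),
$$\mathbb E(-1)^S=\prod_i\big(2q^{1/4}\cos\pi\mu_i+O(q+\varepsilon)\big).$$
Since $\varepsilon q^{3/4}\le q^{1/4}(\varepsilon^2+q)$, it follows that $\sqrt q\,\mathbb E(-1)^S=2(c_++c_-)q+o(\varepsilon^2+q)$.

The last two terms of (14) therefore add up to
$$-2c_-(c_++c_-)\,q+o(\varepsilon^2+q).\tag{15}$$
The main term is at least $-4q$. Using (13), we conclude that
$$\tilde\delta\ge0.2\,\mathcal D-4q-o(\mathcal D+\varepsilon^2+q).\tag{16}$$

### Step 6. Conclusion

Let $\Lambda=\mathcal D+K+m_1+m_2$. By (7), $\varepsilon^2\le4\Lambda$. So (6) and (16) give
$$\delta\ge\Lambda/6-(4+o(1))q .\tag{17}$$
If $\Lambda\ge60q$, then $\delta\ge\Lambda/12\ge\varepsilon^2/48$, as required.

Now suppose $\Lambda<60q$. Then $\varepsilon^2$, $K$ and the $m_i$ are $O(q)$. By (3), (4) and (7),
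$$H_i^0\le\log(\sqrt{2\pi}\sigma\vartheta_i)+\tfrac12\mathbb E_{\tilde p_i}z_i^2\le\tfrac12\log(2\pi e\sigma^2)+O(\sigma^2q+L\varepsilon).$$
Also $H(X_i)\le H(B_i)+\max_jH_j^0+K$. Hence
$$M\le\tfrac12\log(2\pi e\sigma^2)+O(q^{1/3}).$$
This gives $\pi e^{2M-1}\le2\pi^2\sigma^2+o(1)$, that is, $q\le(1+o(1))\kappa(M)$. Substituting in (17) proves Proposition 8. ∎

## 6. Proof of Theorem 2

Take any sequence of finitely supported integer pairs with $M\to\infty$ and $\limsup\delta\le0$. The affine maps in Proposition 7 change neither $\delta$ nor $M$. Proposition 8 therefore gives
$$\delta(X,Y)\ge\operatorname{dist}(X,Y)^2/48-(4+o(1))\kappa(M).\tag{18}$$
A sequence violating the lower bound in (a) would have $\delta<0$, and so would contradict (18).

Suppose (b) failed for finite supports. Then for every $k$ there would be a pair with $M\ge k$ and $\delta<\operatorname{dist}^2/k-5\kappa(M)$. Since $\operatorname{dist}^2\le4$, this sequence has $\limsup\delta\le0$, which again contradicts (18). The reduction in Section 1 removes the assumption of finite support from both lower bounds.

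For the upper bound in (a), let $X,Y$ be i.i.d. with law $g_{0,\sigma}$. Identity (14) holds for this pair, with both relative entropies and both means equal to zero. The computation of (15), with $c_+=c_-=1$, gives $\delta(X,Y)=-(4+o(1))q$.

By (3) and (4), $M=\frac12\log(2\pi e\sigma^2)+O(\sigma^2q)$, so $q=(1+o(1))\kappa(M)$. Finally, $M$ is continuous in $\sigma$ and tends to infinity, so it takes every sufficiently large value. ∎
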